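\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\FE}{\mathcal F E}
\newcommand{\dH}{\,d\mathcal H^1}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{que}{Question}

\title{A short solution of the isoperimetric problem\\
in the plane with strip density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the classification of isoperimetric sets in the
plane with density $1$ on a strip and $\la>1$ elsewhere. Existence, shape and
the transitions between shapes all follow, for every $\la>1$, from one
calibration depending on a single variable. Neither regularity theory nor
symmetrisation is needed.
\end{abstract}

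\section{Introduction}

The isoperimetric problem asks for the sets of a given area whose boundary is
shortest. In the Euclidean plane it can be solved without knowing beforehand
that a solution exists. A domain of area $A$, perimeter $L$ and width $2/h$ in
some direction satisfies the Bonnesen-type inequality
\begin{equation}\label{classical}
L\geq hA+\pi/h,
\end{equation}
and the minimum over $h$ of the right hand side is the perimeter of a ball of
area $A$. This is the route of Schmidt's proof \cite{Sch}; see \cite{Oss} for
a survey of such inequalities.

In a plane with density, area and length are both weighted by a positive
function. Ca\~nete, Miranda and Vittone \cite{CMV} studied several
discontinuous densities, among them the \emph{strip density}
\[
f(x,y)=f(y)=\begin{cases}1&\text{if }|y|\leq1,\\ \la&\text{if }|y|>1,\end{cases}
\qquad \la>1.
\]
They found four kinds of candidates: (i) balls in the strip; (ii) portions of
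the strip closed by two semicircles; (iii) three-arc sets, which leave the
strip on one side; (iv) four-arc sets, which leave it on both sides. Their
classification \cite[Theorem 3.16]{CMV} provides $v_1\geq v_0>\pi$ such that
the isoperimetric sets of area $v$ have type (i) for $v\leq\pi$, type (ii)
between $\pi$ and $v_0$, type (iii) or (iv) between $v_0$ and $v_1$, and type
(iii) from $v_1$ on, with at least two solutions at $v_0$. It also excludes
type (iv) when $\la\geq4/\pi$. The exclusion for every $\la>1$ is their
Conjecture 3.12, recently proved by Leon, Pavlak, Pulla and Shen \cite{LPPS}.

The argument in \cite{CMV} passes through an existence theorem, regularity
theory, a Snell refraction law, Schwarz symmetrisation, a case analysis of
configurations of arcs, and a blow-down to a second isoperimetric problem. The
paper \cite{LPPS} compares the explicit families (iii) and (iv). This replaces
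the blow-down, but the reduction to the four candidates is still required.

Here we prove the theorem and the conjecture together, without that reduction,
by extending \eqref{classical} to the strip density. We show that \emph{every}
set of finite perimeter and positive finite area satisfies
\[
P_f(E)\geq h|E|_f+G(h)\qquad\text{for some }h>0,
\]
where $G$ is explicit, and then we minimise over $h$. The only results we quote
are the divergence theorem and the slicing theorem for sets of finite
perimeter. The separate results of \cite{CMV} on other densities are not
treated.

Besides \eqref{classical}, two precedents should be named. Ritor\'e \cite{Rit},
in the Heisenberg group, fits a calibration to the competitor and then
optimises its parameter. In \cite{LPPS}, types (iii) and (iv) are compared
through the values of $P_f-h|\cdot|_f$ at equal curvature $h$; the function $D$
below, and the function $hv+G(h)$ for $h<1$, already occur there. What we add
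is a choice of calibration that applies to an arbitrary set.

The paper is arranged as follows. Section \ref{prel} fixes the notation and
proves the calibration inequality. In Section \ref{strip} we describe the
candidates, establish the lower bound with its equality cases (Proposition
\ref{bound}), and deduce the classification (Theorem \ref{main}). Section
\ref{open} contains two questions.

\section{The isoperimetric problem and a calibration}\label{prel}

Throughout, $f$ is the strip density, $E\subset\R^2$ is a set of finite
perimeter with $0<|E|<\infty$, and sets differing by a null set are identified.
We write $\FE$ for the reduced boundary and $\nu=(\nu_1,\nu_2)$ for the
\emph{outer} unit normal. As in \cite[Section 2]{CMV}, the weighted area and
perimeter are
\[
|E|_f=\int_Ef\,dx\,dy,\qquad P_f(E)=\int_{\FE}f\dH ,
\]
and $E$ is \emph{isoperimetric} if it minimises $P_f$ among the sets with the
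same weighted area.

We need two standard facts. The first is the divergence theorem
\cite[Chapter 15]{Mag}:
\begin{equation}\label{div}
\int_E\partial_y\psi\,dx\,dy=\int_{\FE}\psi\,\nu_2\dH
\end{equation}
for $\psi\in C^1_c(\R^2)$. By mollifying and cutting off, it holds for all
bounded Lipschitz $\psi$.

The second is the slicing theorem \cite[Theorems F and G]{CCF}. For almost
every $y$, the slice $E_y=\{x:(x,y)\in E\}$ is a finite union of bounded
intervals with disjoint closures, whose endpoints form the set $(\FE)_y$.
Moreover, for bounded Borel $g$,
\begin{equation}\label{coarea}
\int_{\FE}g\,|\nu_1|\dH=\int_\R\sum_{x\in(\FE)_y}g(x,y)\,dy .
\end{equation}
We put
\[
S=\{y:|E_y|>0\}.
\]
Almost every slice with $y\in S$ has at least two endpoints, so
\eqref{coarea} with $g=1$ shows that $|S|<\infty$. Clearly $|S|>0$.

Finally, let
\[
D(t)=\sqrt{1-t^2/\la^2}-\sqrt{1-t^2},\qquad |t|\leq1 .
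\]
This function is even and positive for $t\neq0$. It is also convex, since
\[
D''(t)=(1-t^2)^{-3/2}-\la^{-2}(1-t^2/\la^2)^{-3/2}>0\qquad\text{for }|t|<1.
\]
Our calibration is a vertical vector field $(0,u(y))$.

\begin{lemma}\label{cal}
Let $h>0$, and let $u:\R\to\R$ be Lipschitz, with $|u|\leq f$ and
$u'=hf\chi_S$ almost everywhere. Then
\begin{align}
P_f(E)-h|E|_f&\geq2\int_S\sqrt{f^2-u^2}\,dy\notag\\
&=\frac2h\left(\int_{u(-\infty)}^{u(+\infty)}\sqrt{1-t^2/\la^2}\,dt
-\int_{u(-1)}^{u(1)}D(t)\,dt\right).\label{calineq}
\end{align}
Equality holds if and only if $f\nu_2=u$ at $\mathcal H^1$-almost every point
of $\FE$ and $E_y$ is an interval for almost every $y\in S$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives
\[
f\geq u\,\nu_2+\sqrt{f^2-u^2}\,|\nu_1|,
\]
with equality exactly when $f\nu_2=u$. Integrate over $\FE$. By \eqref{div},
the first term on the right gives $\int_Eu'=h|E|_f$. By \eqref{coarea}, the
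second gives at least $2\int_S\sqrt{f^2-u^2}\,dy$. Since $u'$ vanishes almost
everywhere on each level set of $u$, we have $|u|<f$ almost everywhere on $S$.
Hence this last bound is an equality exactly when almost every nonempty slice
has two endpoints.

It remains to substitute $t=u(y)$ on each of $(-\infty,-1)$, $(-1,1)$ and
$(1,+\infty)$. There $f$ is constant, and
$\chi_S\sqrt{f^2-u^2}\,dy=h^{-1}\sqrt{1-t^2/f^2}\,dt$.
\end{proof}

\section{The strip}\label{strip}

\subsection{The candidates}

For $h>0$ let $u_h(y)=-1+h\int_{-1}^yf$ on the interval $[-1,y_h]$, where $y_h$
is determined by $u_h(y_h)=1$ if $h\geq1$, and by $u_h(y_h)=\la$ if $h<1$.
Extend $u_h$ continuously by constants to $\R$, so that $|u_h|\leq f$. For
$-1<y<y_h$ put
\[
\rho_h(y)=\frac1h\sqrt{1-u_h^2/f^2}+
\begin{cases}D(2h-1)/h&\text{if $h<1$ and $y\leq1$},\\ 0&\text{otherwise}.\end{cases}
\]
When $h<1$ we have $u_h(1)=2h-1$, and the added constant makes $\rho_h$
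continuous at $y=1$. For $\ell\geq0$ define
\[
T_{h,\ell}=\{(x,y):-1<y<y_h,\ |x|<\rho_h(y)+\ell\},\qquad T_h=T_{h,0}.
\]
A \emph{copy} of a set is obtained from it by horizontal translations, the
reflection $y\mapsto-y$ and, for a set contained in the strip, vertical
translations keeping it there.

On each piece of $(-1,y_h)$ where $f$ is constant, $u_h/f$ is affine with slope
$h$. Thus the curves $x=\pm\rho_h(y)$ consist of circular arcs of radius $1/h$,
along which $f\nu_2=u_h$. The first three types of \cite{CMV} are the copies of
the following sets.
\begin{itemize}
\item[(i)] $T_h$ with $h\geq1$: a ball of radius $1/h$ in the strip.
\item[(ii)] $T_{1,\ell}$ with $\ell>0$: a rectangle with two unit half-balls
attached. Its area is $v=\pi+4\ell$ and its perimeter is $v+\pi$.
\item[(iii)] $T_h$ with $h<1$. Its boundary consists of a segment on
$\{y=-1\}$ (a point if $h=1/2$), two arcs in the strip tangent to that line,
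and one arc above the strip. The continuity of $f\nu_2$ at $y=1$ is the Snell
law.
\end{itemize}
Now define $G(h)=\pi/h$ for $h\geq1$, and
\[
G(h)=\frac2h\left(\int_{-1}^{\la}\sqrt{1-t^2/\la^2}\,dt
-\int_{-1}^{2h-1}D(t)\,dt\right)\qquad\text{for }0<h<1 .
\]
Extending the last integral to $[-1,1]$, we see that
\begin{equation}\label{gap}
G(h)\geq\frac{\pi+\gamma}h\quad\text{for }0<h<1,\qquad
\text{where }\gamma=2\int_1^\la\sqrt{1-t^2/\la^2}\,dt>0 .
\end{equation}

\begin{lemma}\label{models}
For $h\neq1$ we have $P_f(T_h)=h|T_h|_f+G(h)$ and $|T_h|_f=-G'(h)$.
\end{lemma}

\begin{proof}
Both identities are clear for balls, so let $h<1$. The relation $f\nu_2=u_h$
holds on the segment as well as on the arcs. The first identity is therefore
the equality case of Lemma \ref{cal}. For the second, the identity in
\eqref{calineq} gives
\[
|T_h|_f=2\int_{-1}^{y_h}f\rho_h\,dy=\frac{G(h)+4D(2h-1)}h ,
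\]
and this is $-G'(h)$ because $(hG)'=-4D(2h-1)$.
\end{proof}

\subsection{The lower bound}

We apply Lemma \ref{cal} with the largest $h$ that the set allows. Steps 1 and
2 below prove the inequality; Steps 3 and 4 are needed only for uniqueness.

\begin{prop}\label{bound}
For every $E$ there exists $h>0$ such that
\begin{equation}\label{key}
P_f(E)\geq h|E|_f+G(h),
\end{equation}
and such that the inequality is strict unless $E$ is a copy of $T_{h,\ell}$ for
some $\ell\geq0$.
\end{prop}

\begin{proof}
\emph{Step 1: Choice of $h$ and $u$.}
Consider the nondecreasing functions $u(y)=c+h\int_0^yf\chi_S$, with $c\in\R$
and $h\geq0$. The condition $|u|\leq f$ amounts to two pairs of inequalities,
linear in $(c,h)$:
\begin{align}
u(-\infty)&\geq-\la, & u(-1)&\geq-1,\label{low}\\
u(+\infty)&\leq\la, & u(1)&\leq1.\label{up}
\end{align}
Since $0<|S|<\infty$, the admissible $(c,h)$ form a compact set, which contains
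$(0,h)$ for small $h>0$. Choose an admissible $(c,h)$ with $h$ maximal.

Then \emph{each of \eqref{low} and \eqref{up} contains an equality}. Otherwise
a small change of $c$ would make all four inequalities strict, and $h$ could be
increased. In particular,
\[
u(-\infty)\leq-1\leq u(-1)\leq u(1)\leq1\leq u(+\infty).
\]

\emph{Step 2: Proof of \eqref{key}.}
Suppose $h\geq1$. In the bracket of \eqref{calineq}, the first range of
integration contains $[-1,1]$ and the second is contained in $[-1,1]$. The
bracket is thus at least $\int_{-1}^1\sqrt{1-t^2}\,dt=\pi/2$, which gives
\eqref{key}. Equality requires $u(\pm\infty)=\pm1$, and so, by Step 1,
\begin{equation}\label{eqbig}
u(-\infty)=u(-1)=-1,\qquad u(1)=u(+\infty)=1 .
\end{equation}

Suppose $h<1$. Since $u(1)-u(-1)\leq2h<2$, we cannot have both $u(-1)=-1$ and
$u(1)=1$. By Step 1, either $u(+\infty)=\la$ or $u(-\infty)=-\la$. Reflecting
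$E$ and replacing $u(y)$ by $-u(-y)$ if necessary, we assume $u(+\infty)=\la$.
The first range of integration then contains $[-1,\la]$. The second lies in an
interval $[m-h,m+h]\subset[-1,1]$. The integral of $D$ over such an interval is
an even convex function of $m$, so it is largest when $m=\pm(1-h)$. Hence
\[
\int_{u(-1)}^{u(1)}D\,dt\leq\int_{-1}^{2h-1}D\,dt ,
\]
and \eqref{key} follows. Equality requires $u(-\infty)=-1$. Then $u(-1)=-1$ by
Step 1, and equality in the last display determines $u(1)$. Thus
\begin{equation}\label{eqsmall}
u(-\infty)=u(-1)=-1,\qquad u(1)=2h-1,\qquad u(+\infty)=\la .
\end{equation}

\emph{Step 3: In case of equality, the slices have the expected lengths.}
Assume equality in \eqref{key}. By Lemma \ref{cal}, $f\nu_2=u$ on $\FE$ and
$E_y=(z(y)-\rho(y),z(y)+\rho(y))$ for almost every $y\in S$. Put $\rho=z=0$
outside $S$.

The open interval $U=\{y:u(-\infty)<u(y)<u(+\infty)\}$ contains almost all of
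$S$. By \eqref{eqbig} and \eqref{eqsmall}, we have $U\subset(-1,1)$ if $h\geq1$
and $1\in U\subset(-1,+\infty)$ if $h<1$. In both cases $|u|<f$ on $U$, and
$k=u/\sqrt{f^2-u^2}$ is locally bounded there. On the part of $\FE$ where
$y\in U$ we have $\nu_2=k|\nu_1|$. Apply \eqref{div} to
$\psi=e^{i\xi x}\varphi(y)$, with $\xi\in\R$ and $\varphi\in C_c^1(U)$, and use
\eqref{coarea}. We obtain
\begin{equation}\label{ode}
\frac d{dy}\int_{E_y}e^{i\xi x}\,dx=-2k\chi_S\,e^{i\xi z}\cos(\xi\rho)
\end{equation}
in the sense of distributions on $U$.

For $\xi=0$ this reads $\rho'=-k\chi_S$, so we may take $\rho$ locally
Lipschitz on $U$. Away from $y=1$, the function $h^{-1}\sqrt{1-u^2/f^2}$ has
the same derivative. Therefore $\rho-h^{-1}\sqrt{1-u^2/f^2}$ is constant on
each component of $U\setminus\{1\}$. Call $\ell$ its value on the uppermost
component. The square root tends to $0$ at the upper end of $U$, so
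$\ell\geq0$. If $h<1$, the continuity of $\rho$ shows that the value on the
lower component is $\ell+D(2h-1)/h$.

It follows that $\rho>0$ on $U$. Hence $S=U$ up to a null set, and $u'=hf$ on
$U$. By \eqref{eqbig} or \eqref{eqsmall}, after a vertical translation inside
the strip if $h>1$, we get $u=u_h$, $U=(-1,y_h)$ and $\rho=\rho_h+\ell$.

\emph{Step 4: The slices have the same centre.}
Take $0<\xi<\pi/\sup\rho$, so that $\sigma=\sin(\xi\rho)$ is positive and
locally Lipschitz on $U$. The integral in \eqref{ode} equals
$2e^{i\xi z}\sigma/\xi$. As $\rho'=-k$, that equation becomes
\[
(e^{i\xi z}\sigma)'=e^{i\xi z}\sigma' .
\]
Thus $e^{i\xi z}\sigma$ agrees almost everywhere with a locally Lipschitz
function, whose quotient by $\sigma$ has zero derivative. So $e^{i\xi z}$ is
almost everywhere constant. Using two values of $\xi$ with irrational ratio, we
conclude that $z$ is almost everywhere constant on $U$. Hence $E$ is a copy of
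$T_{h,\ell}$.
\end{proof}

\subsection{The isoperimetric sets}

By \eqref{gap}, for $0<h<1$ we have
$\frac{G(h)-\pi}{1-h}\geq\frac\pi h+\frac{\gamma}{h(1-h)}$. Consequently the
minimum
\begin{equation}\label{v0}
v_0=\min_{0<h<1}\frac{G(h)-\pi}{1-h}
\end{equation}
is attained, and $v_0>\pi$. The following result contains
\cite[Theorem 3.16]{CMV}, with $v_1=v_0$ for every $\la>1$.

\begin{theo}\label{main}
For the strip density with any $\la>1$, isoperimetric sets exist for every area
$v>0$, and their perimeter is $\min_{h>0}\,(hv+G(h))$. They are
\begin{itemize}
\item[(a)] balls of type (i) if $v\leq\pi$;
\item[(b)] sets of type (ii) if $\pi<v<v_0$;
\item[(c)] sets of type (ii) or (iii) if $v=v_0$, and both types occur;
\item[(d)] sets of type (iii) if $v>v_0$.
\end{itemize}
In particular, no set of type (iv) is isoperimetric.
\end{theo}

\begin{proof}
\emph{Step 1: Reduction to one variable.}
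Let $\Phi(h)=hv+G(h)$. By \eqref{gap}, $\Phi$ is lower semicontinuous on
$(0,+\infty)$ and tends to $+\infty$ at both ends. So it has a minimum value
$I$. By Proposition \ref{bound}, every set of weighted area $v$ has perimeter
at least $I$.

Each minimum point $h$ provides a set of area $v$ and perimeter $I$. If
$h\neq1$, then $v=-G'(h)$, and $T_h$ is such a set by Lemma \ref{models}. If
$h=1$, the right derivative $v-\pi$ of $\Phi$ is nonnegative, and
$T_{1,(v-\pi)/4}$ has area $v$ and perimeter $v+\pi=\Phi(1)$. Hence
isoperimetric sets exist, and their perimeter is $I$.

Conversely, let $E$ be isoperimetric of area $v$, and take $h$ from Proposition
\ref{bound}. Then $I=P_f(E)\geq\Phi(h)\geq I$. So $h$ is a minimum point and
$E$ is a copy of some $T_{h,\ell}$. The area of $T_{h,\ell}$ is strictly
increasing in $\ell$, so $E$ is a copy of the set just associated with $h$.

\emph{Step 2: Location of the minimum points.}
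If $v\leq\pi$, then $\Phi(h)\geq hv+\pi/h\geq2\sqrt{\pi v}$, with equality
throughout exactly at $h=\sqrt{\pi/v}\geq1$. This gives (a).

If $v>\pi$, then $\Phi$ is strictly increasing on $[1,+\infty)$, while for
$h<1$
\[
\Phi(h)-\Phi(1)=(1-h)\left(\frac{G(h)-\pi}{1-h}-v\right).
\]
By \eqref{v0}, the only minimum point is $1$ when $v<v_0$. When $v=v_0$, the
minimum is attained both at $1$ and in $(0,1)$. When $v>v_0$, it is attained
only in $(0,1)$. This gives (b), (c) and (d).
\end{proof}

\begin{rmk}
For each $v\geq v_0$ the isoperimetric set of type (iii) is unique up to
copies. Indeed, on $(0,1)$ we have
\[
(h^3G'')'=h^2(hG)'''=-16h^2D''(2h-1)<0,
\]
so $G''$ vanishes at most once there. Two minimum points of $\Phi$ in $(0,1)$,
with a maximum point between them, would give two zeros of $G''$ by Rolle's
theorem. Thus, up to copies, there are exactly two isoperimetric sets of area
$v_0$ and exactly one of any other area.
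\end{rmk}

\begin{rmk}
Four-arc sets play no role in the proof, but \eqref{calineq} shows why they
lose. For such a set with curvature $h$, the function $u=h\int_0^yf\chi_S$ runs
from $-\la$ to $\la$. The additional range $[-\la,-1]$ adds $\gamma/h$ to the
right hand side of \eqref{key}. This is the gap that appears in
\cite[Theorem 1]{LPPS}.
\end{rmk}

\section{Open questions}\label{open}

\begin{que}[Higher dimensions]
Lemma \ref{cal} uses that a nonempty slice has at least two boundary points,
whatever its length. For a slab in $\R^N$, $N\geq3$, the least perimeter of a
slice depends on its measure. Is there a substitute for Proposition
\ref{bound}?
\end{que}

\begin{que}[The ball density]
For a density equal to $\la$ on a ball and to $1$ elsewhere, the planar
isoperimetric sets are described in \cite[Section 3.3]{CMV} and \cite{PS}. Can
these results be obtained from a radial calibration, chosen by a maximality
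condition as in Proposition \ref{bound}?
\end{que}

\end{document}
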